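\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage{enumitem}

\newcommand{\rr}{\mathbb R}
\newcommand{\ER}{\exists\rr}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\lo}[1]{\underline{z}_{#1}}
\newcommand{\hi}[1]{\overline{z}_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}

\title{The Hidden Set Problem in Simple Polygons is $\ER$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\ER$-complete to decide whether a simple polygon contains $k$ points, no two of which see each other. This problem has been known to be NP-hard since 1989, and its membership in NP was open. Completeness for $\ER$ had been shown only for polygons with holes, and only after changing the definition of visibility so that vertices block sight. Our reduction needs no holes and works for both definitions at once, so it also confirms a conjecture of Meijer, Miltzow, Ockenfels, and Stojakovi\'c. It is built on a gadget that copies the positions of points through a pinhole. We also show that, although a maximum hidden set can always be chosen rational, there are simple polygons described by $b$ bits for which every such set takes $2^{b^{\Omega(1)}}$ bits to write down.
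\end{abstract}

\section{Introduction}\label{secIntro}

In the \emph{hidden set problem} we are given a simple polygon $P$ with rational vertices, regarded as a closed region, and an integer $k$. Two points of $P$ \emph{see} each other if the segment joining them lies in $P$, and a set of points is \emph{hidden} if no two of them see each other. The task is to decide whether $P$ has a hidden set of size $k$. Shermer \cite{Shermer} proved in 1989 that this is NP-hard. The maximization version is APX-hard \cite{Eidenbenz}, and Browne, Kasthurirangan, Mitchell, and Polishchuk \cite{BKMP} gave a $1/8$-approximation in 2023.

Hidden sets are the independent sets of the visibility graph on all points of $P$. The dominating set and clique cover problems for this graph are the art gallery problem and the convex cover problem. Both are complete for $\ER$, the class of problems that reduce in polynomial time to solving polynomial equations and inequalities over the reals \cite{AAM, Abrahamsen}. For hidden sets, neither $\ER$-hardness nor membership in NP has been known, and Browne's survey \cite{Browne} names this as the most interesting open question about the problem. The question differs from the other two in an important way: invisibility is an open condition. Every hidden set can therefore be perturbed to a rational one. No gadget can hold a point on a line segment or enforce an equation, which is how the art gallery reductions begin.

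The closest earlier result is due to Meijer, Miltzow, Ockenfels, and Stojakovi\'c \cite{Birds}, who avoid this obstacle by modifying the problem. Under their \emph{open visibility}, two points see each other if the open segment between them lies in $P$ and contains no vertex of $P$. We call a set \emph{weakly hidden} if no two of its points see each other in this sense; every hidden set is weakly hidden. They prove that finding a weakly hidden set of size $k$, which they call the \emph{nesting bird box problem}, is $\ER$-complete for polygons with holes. They point out two limitations. First, the proof depends on open visibility to hold points on segments. Second, it uses holes to stop gadgets from seeing one another. They conjecture that their theorem remains true for simple polygons.

We remove both limitations with one reduction.

\begin{theorem}\label{thmMain}
The hidden set problem and the nesting bird box problem are both $\ER$-complete for simple polygons. In fact, given a simple polygon $P$ and an integer $k$, it is $\ER$-hard to distinguish the case that $P$ has a hidden set of size $k$ from the case that $P$ has no weakly hidden set of size $k$.
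\end{theorem}

In particular, the hidden set problem is in NP if and only if $\text{NP} = \ER$.

Our starting idea is the copying gadget that Stade and Tucker-Foltz \cite{STF} introduced to prove topological universality of the art gallery problem. Projection through a point is an affine map between parallel lines, so a reflex vertex at the mouth of a small slit can transfer a position exactly across one large empty room. In their gadget, the image of a guard is the edge of a shadow on a wall. In ours, the image is a second hidden point, placed behind a pinhole. This has two benefits:
\begin{itemize}
\item A point behind a pinhole sees only a thin beam of the room. Beams may cross freely, so any pattern of constraints can be realized without holes.
\item The projection has no error term, and a point that leaves its intended line in the permitted direction only makes its constraints harder to satisfy. It is thus enough to keep each point on \emph{one side} of a line, which is possible under ordinary visibility.
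\end{itemize}
A second ingredient (Lemma \ref{lemConfine}) confines the relevant points to prescribed small half-discs. It lets us verify each gadget by a purely local calculation.

Section \ref{secConstruction} contains the reduction. In Section \ref{secPrecision} we use it to give an unconditional lower bound on the bit length of maximum hidden sets.

\section{General construction}\label{secConstruction}

We first pass to a system of strict inequalities of a very restricted form. We then encode this system in a polygon $P_0$ using variable gadgets and pinhole gadgets. Finally, we attach confinement gadgets to $P_0$ to obtain $P$.

The polygon $P_0$ will come with finitely many rational interior points, called \emph{anchors}. A \emph{$\delta$-placement} is a choice of one point within distance $\delta$ of each anchor. A \emph{fence} is a segment whose endpoints are rational non-vertex points of $\partial P_0$, and whose relative interior lies in the interior of $P_0$ and contains exactly one anchor. One side of its line is declared \emph{allowed} and the other \emph{forbidden}. Fences do not block sight. A placement respects a fence \emph{strictly} (or \emph{weakly}) if the point chosen for its anchor lies in the open (or closed) allowed half-plane.

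Several parameters will be taken ``sufficiently small.'' Each time, the requirement holds for all small positive values, and it is a conjunction of polynomially many first-order statements over $\rr$, each with a bounded number of variables and bounded degree. Quantifier elimination for such statements takes polynomial time \cite[Chapter 14]{BPR}, and Cauchy's bound on the roots of the resulting univariate polynomials then gives a suitable rational value. Only a constant number of parameters are chosen in succession, so all of them can be computed in polynomial time.

\subsection{Monotone systems}\label{subMonotone}

We rely on two published results.

\begin{theorem}[Abrahamsen, Adamaszek, and Miltzow \cite{AAM}]\label{thmETRINV}
The following problem, ETR-INV, is $\ER$-complete: given equations of the forms $x_i = 1$, $x_i + x_j = x_l$, and $x_i x_j = 1$, decide whether they have a common solution in $[\frac12, 2]^n$.
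\end{theorem}

\begin{theorem}[Jeronimo, Perrucci, and Tsigaridas \cite{JPT}, special case of Theorem 1]\label{thmJPT}
Let $n \ge 2$ and $H \ge 6n$. Let $g \in \mathbb Z[x_1, \dots, x_n]$ have degree at most $4$ and coefficients of absolute value at most $H$. If $g$ is positive on $[\frac12, 2]^n$, then its minimum there is at least $(2^{4 - n/2} H 4^n)^{-n 8^n}$.
\end{theorem}

A \emph{monotone system} in variables $z_0, z_1, \dots$ is a list of constraints $G < 0$ or $G > 0$, where each $G$ has one of the forms
\[z_i + z_j, \qquad z_i + z_j + 2z_l, \qquad 2z_i + z_{i+1} + z_i z_{i+1},\]
with distinct indices. A strict inequality holds \emph{weakly} if its non-strict version holds, and a \emph{weak solution} satisfies every constraint weakly.

The next lemma combines two known devices. Repeated squaring turns equations into strict inequalities (see \cite{SS}), and squares can be expressed through reciprocals, as in \cite{AAM}.

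\begin{lemma}\label{lemMonotone}
There is an absolute constant $C$ such that, from any ETR-INV instance, we can compute in polynomial time a monotone system with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If the instance is satisfiable, then for every $s \in (0, 1/C]$ the system has a solution with $z_0 = s$ and all $\abs{z_i} \le Cs$.
\item If the system has a weak solution with $z_0 > 0$ and all $\abs{z_i} < 1$, then the instance is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the equations as $f_1 = \dots = f_r = 0$, and assume $n \ge 2$. Applying Theorem \ref{thmJPT} to $\sum_j f_j^2$, we can compute a polynomially bounded integer $L$ such that the instance is satisfiable whenever some $x \in [\frac12, 2]^n$ has $\abs{f_j(x)} \le 2^{-2^L}$ for all $j$. Introduce variables $e_0, \dots, e_L$ and consider, for all $i$, all $j$, and all $l < L$, the polynomials
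\begin{equation}\label{equGap}
\begin{gathered}
2x_i - 1, \qquad 2 - x_i, \qquad 3e_0 - 1, \qquad 1 - 2e_0,\\
2e_{l+1} - e_l^2, \qquad e_l^2 - e_{l+1}, \qquad e_L + f_j, \qquad e_L - f_j.
\end{gathered}
\end{equation}
If they are all nonnegative at some point, then
\begin{equation}\label{equTiny}
0 < e_L \le 2^{-2^L},
\end{equation}
so the instance is satisfiable. Conversely, if the instance is satisfiable, we can make them all positive: choose $e_0, \dots, e_L$ in turn, and then move a solution $x$ slightly into the interior of the box.

Homogenize each polynomial in (\ref{equGap}) to a quadratic form $Q$ in the variables $y = (y_0, y_1, \dots) = y_0 \cdot (1, x, e)$. Each $Q$ is a sum of four terms, each of which is $0$ or $\pm y_i y_j$. We express $Q/8$ using only the two operations
\[\mu(u, v) := -\frac{u + v}{2}, \qquad \varphi(u) := -\frac{2u}{1 + u}.\]
Both are decreasing in each argument when the arguments exceed $-1$. Writing $\psi(u) := u/(1+u)$, we have the following identities wherever the right sides are defined:
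\begin{align*}
-u &= \mu(u, u), & \psi(u) &= \mu(\varphi(u), 0),\\
0 &= \mu(u, -u), & u^2 &= \psi\big(\mu(\psi(u), \psi(-u))\big),\\
(u + v)/2 &= -\mu(u, v), & uv/2 &= \mu\big(\mu(u, -v)^2, -\mu(u, v)^2\big).
\end{align*}
(For the square, note that $\mu(\psi(u), \psi(-u)) = u^2/(1 - u^2)$.) Since $Q/8$ is the average of four terms $0$ or $\pm y_iy_j/2$, it is computed by a formula tree of bounded size, with operations $\mu$ and $\varphi$ and with variables $y_i$ at the leaves.

The monotone system has the variables $y_i$, with $z_0 := y_0$, and two variables $\lo{E}, \hi{E}$ for each node $E$ of each tree. We write $a < b$ as shorthand for the two constraints $a + z' < 0$ and $b + z' > 0$, where $z'$ is a fresh variable; if they hold weakly, then $a \le b$. The constraints are as follows.
\begin{itemize}
\item For a leaf $E$ labeled $y_i$: \ $\lo{E} < y_i$ and $y_i < \hi{E}$.
\item For $E = \mu(E', E'')$: \ $\lo{E'} + \lo{E''} + 2\hi{E} > 0$ and $\hi{E'} + \hi{E''} + 2\lo{E} < 0$.
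\item For $E = \varphi(E')$: \ $2\lo{E'} + \hi{E} + \lo{E'}\hi{E} > 0$ and $2\hi{E'} + \lo{E} + \hi{E'}\lo{E} < 0$.
\item For a root $E$, in addition: \ $z' < \lo{E}$ and $z' + \lo{E} > 0$, with $z'$ fresh.
\end{itemize}
The ordered pairs $(\lo{E'}, \hi{E})$ and $(\hi{E'}, \lo{E})$ in the third item form disjoint directed paths that avoid $z_0$. Hence the variables can be numbered so that each such pair is consecutive. For values in $(-1, 1)$, the third item says that $\hi{E} > \varphi(\lo{E'})$ and $\lo{E} < \varphi(\hi{E'})$.

For (a), take a point $(x, e)$ at which (\ref{equGap}) is positive, and let $y = s \cdot (1, x, e)$. The trees have bounded depth, and $\abs{\varphi(u)} \le 4\abs{u}$ for $\abs{u} \le \frac12$. So when $s$ is below an absolute constant, every node has a well-defined value $E(y) = O(s)$. By continuity and induction from the leaves, the first three items can be satisfied with all $\lo{E}$ and $\hi{E}$ arbitrarily close to $E(y)$. At a root, $E(y) = Q(y)/8 > 0$, so the fourth item can be satisfied with $z' = 0$. The remaining fresh variables are also $O(s)$.

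For (b), induction and monotonicity show that each $E(y)$ is defined and satisfies $-1 < \lo{E} \le E(y) \le \hi{E} < 1$. The fourth item gives $\lo{E} \ge 0$ at each root, so every $Q(y)$ is nonnegative. Dividing by $y_0^2$, we find a point at which all polynomials in (\ref{equGap}) are nonnegative.
\end{proof}

\subsection{Variable gadgets}\label{subVariable}

Suppose we have variables numbered $0, \dots, N$ and an integer $W > 2N + 1$. The \emph{room} is the rectangle $[-W, W] \times [0, 1 - \frac{1}{4W}]$. The gadget for variable $i$ is the \emph{alcove}
\[\left[2i - \tfrac12, 2i + \tfrac12\right] \times \left[1 - \tfrac{1}{4W}, 2\right],\]
with anchor $c_i := (2i, 1)$. No two of these anchors see each other. For $\abs{t} < W$, the open segment from $c_i$ to the floor point $(t, 0)$ lies in the interior of the union of the room and the alcove, because it leaves the alcove at horizontal distance $\abs{t - 2i}/(4W) < \frac12$ from $c_i$.

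A point $g_i = (x, y)$ near $c_i$ is described by the coordinates
\[\alpha_i := \frac{x}{y} - 2i, \qquad \beta_i := 1 - \frac1y.\]
Its \emph{reading} at position $t$ measures how its direction from $(t, 0)$ differs from that of $c_i$:
\begin{equation}\label{equReading}
u_i(t) := \frac{x - t}{y} - (2i - t) = \alpha_i + \beta_i t.
\end{equation}
On the line $y = 1$, which is parallel to the floor, all readings agree. Each variable is either \emph{free} or \emph{fenced}. A fenced variable has a fence across its alcove on the line $y = 1$, with the upper side allowed. This is the side where $\beta_i > 0$.

A \emph{link} at an integer position $t$, with $0 < \abs{t} < W - 1$, is a constraint $G < 0$ or $G > 0$, where $G$ is
\[u_i(t) + u_j(t) \quad (i \ne j) \qquad \text{or} \qquad 2u_i(t) + u_{i+1}(t) + u_i(t)u_{i+1}(t).\]
Links involve only two points each. Still, they can express addition, because a free point has two degrees of freedom.

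\begin{lemma}\label{lemLinks}
From a monotone system we can compute in polynomial time integers $N$ and $W$ and a set of links at distinct positions. The variables of the system keep their indices and are fenced, and the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Given a solution of the system with all $\abs{z_i} \le \eta$, we can satisfy all links with $\alpha_0 = z_0$ and with $\beta_i > 0$ for every fenced $i$. Moreover, all $\beta_i$ and all readings occurring in links are $O(\eta)$, and all $\alpha_i$ are $O(W\eta)$.
\item Suppose that all links hold weakly, $\beta_i \ge 0$ for every fenced $i$, and $\abs{u_i(t)} \le \frac14$ for all $i$ and all $\abs{t} \le W$. Then $z_i := \alpha_i$ is a weak solution of the system.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the $r$th constraint has the form $G < 0$. Give it the positions $t_d := 4r + d$ for $d = 1, \dots, 4$. If $G$ has two variables, use the link of the same form at $t_1$. If $G = z_i + z_j + 2z_l$, add a new free variable $a$, a new fenced variable $b$, and the links
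\begin{align*}
u_i(t_1) + u_a(t_1) &< 0, & u_a(t_2) + u_b(t_2) &> 0,\\
u_j(t_3) + u_a(t_3) &< 0, & u_l(t_4) + u_b(t_4) &< 0.
\end{align*}
For a constraint $G > 0$, use the positions $t_d := -(4r + d)$ and reverse all the inequalities. Let $W$ be the least integer that is large enough for these variables and positions.

For (a), start with $\alpha_i = z_i$ and $\beta_i = 0$ for the original variables. For a constraint in three variables, write $z_i + z_j + 2z_l = -6\omega$. Define the affine functions $u_a$ and $u_b$ by
\[u_a(t_1) = -z_i - \omega, \qquad u_a(t_3) = -z_j - \omega, \qquad u_b \equiv -z_l - \omega.\]
The left side of the link at $t_2$ equals $\omega$ and the other three equal $-\omega$, so all four links hold. The size bounds are immediate. Since all inequalities are strict, we may now increase $\beta_i$ slightly for each fenced $i$.

For (b), consider a constraint $G < 0$. Its positions are positive, so $\alpha_i \le u_i(t_d)$ for every fenced $i$. If $G$ has two variables, it is increasing in both on $[-\frac14, \frac14]^2$, and the claim follows. If it has three, then
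\begin{align*}
\alpha_i + \alpha_j + 2\alpha_l &\le u_i(t_1) + u_j(t_3) + 2u_l(t_4)\\
&\le -u_a(t_1) - u_a(t_3) - 2u_b(t_4)\\
&\le -2u_a(t_2) - 2u_b(t_2) \le 0.
\end{align*}
The third inequality holds because $u_a$ is affine and $u_b$ is nondecreasing. For a constraint $G > 0$, every inequality is reversed.
\end{proof}

\subsection{Pinhole gadgets}\label{subPinhole}

Each link is enforced by a chamber below the floor. All chambers are affine images of the \emph{model chamber} in Figure \ref{figPinhole}, whose vertices are, in order,
\[(0,0),\ (-8,-1),\ (-8,-7),\ (-1,-7),\ (0,-3),\ (1,-7),\ (8,-7),\ (8,-1),\ (\tfrac1W, 0).\]
Its top side is the \emph{pinhole}. Write $o := (0, 0)$ and $v := (0, -3)$. The chamber has two anchors, $p := (2, -2)$ and $q := (-6, -6)$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!15] (-10,3) -- (-10,0) -- (0,0) -- (-8,-1) -- (-8,-7) -- (-1,-7) -- (0,-3) -- (1,-7) -- (8,-7) -- (8,-1) -- (0.8,0) -- (10,0) -- (10,3) -- cycle;
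\draw[thick] (-10,0) -- (0,0) -- (-8,-1) -- (-8,-7) -- (-1,-7) -- (0,-3) -- (1,-7) -- (8,-7) -- (8,-1) -- (0.8,0) -- (10,0);
\draw[dashed] (-8,-2) -- (8,-2);
\draw[dashed] (-8,-6) -- (-0.75,-6);
\draw[blue,->] (2,-2) -- (-2.3,2.3) node[left,black] {to $c_i$};
\draw[blue,->] (-6,-6) -- (2.3,2.3) node[right,black] {to $c_j$};
\draw[blue] (-6,-6) -- (2,-2);
\fill (2,-2) circle (4pt) node[below right] {$p$};
\fill (-6,-6) circle (4pt) node[above left] {$q$};
\fill (0,0) circle (3pt);
\node at (0,0.8) {$o$};
\fill (0,-3) circle (3pt) node[below right] {$v$};
\end{tikzpicture}
\caption{\label{figPinhole}The model chamber, with the width of the pinhole exaggerated. The fences for $\kappa = 0$ are dashed. Each of the three blue sight lines touches the boundary at a single vertex.}
\end{figure}

The fence through $q$ lies on the line $y = -6$. The fence through $p$ lies on the line
\[\kappa x + (3 + \kappa) y = -6,\]
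where $\kappa \in \{0, 1, -\frac12\}$ is a parameter. For both fences, the side containing $o$ is allowed. The fence through $p$ has endpoints $(\pm 8, -2)$ if $\kappa = 0$, and $(-4, -\frac12)$ and $(8, -\frac72)$ if $\kappa = 1$. If $\kappa = -\frac12$, it runs from $(-8, -4)$ to an interior point of the edge from $(8, -1)$ to $(\frac1W, 0)$.

To install a chamber at position $t$ for an ordered pair of distinct variables $(i, j)$, apply the map
\begin{equation}\label{equAffine}
(x, y) \mapsto \big(t + \rho(\gamma x + \theta y),\ \rho y\big), \qquad \gamma := j - i, \quad \theta := i + j - t, \quad \rho := \tfrac{1}{100W}.
\end{equation}
The images of the lines $po$ and $qo$ pass through $c_i$ and $c_j$, respectively. Since $1 \le \abs{\gamma} \le W$ and $\abs{\theta} \le 2W$, the map does not increase distances, and the installed chamber lies in the strip $\abs{x - t} < \frac14$. We will show that it enforces
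\begin{equation}\label{equLink}
F_\kappa\left(\frac{u_i(t)}{\gamma}, \frac{u_j(t)}{\gamma}\right) < 0, \qquad \text{where } F_\kappa(\xi, \zeta) := (1 + \kappa)\xi + \zeta + \kappa\xi\zeta.
\end{equation}
Every link is of this form, as the following table shows.
\begin{center}
\begin{tabular}{c|c|c}
$\kappa$ & ordered pair & (\ref{equLink}) is equivalent to\\ \hline
$0$ & $(i, j)$ with $i < j$ & $u_i + u_j < 0$\\
$0$ & $(i, j)$ with $i > j$ & $u_i + u_j > 0$\\
$1$ & $(l, l + 1)$ & $2u_l + u_{l+1} + u_l u_{l+1} < 0$\\
$-1/2$ & $(l + 1, l)$ & $2u_l + u_{l+1} + u_l u_{l+1} > 0$
\end{tabular}
\end{center}

Let $P_0$ be the union of the room, the alcoves, and one chamber for each link. The chambers lie in disjoint strips, so $P_0$ is a simple polygon. In a placement, we write $g_i$ for the point chosen near $c_i$, and $p', q'$ for the points chosen in the chamber under discussion. The \emph{critical segments} of that chamber are $g_ip'$, $g_jq'$, and $p'q'$.

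In the next proof, $p'$ and $q'$ act as copies of $g_i$ and $g_j$, projected through $o$ in the manner of \cite{STF}. As in \cite{Stade}, one-sided copies suffice because the constraint is monotone.

\begin{lemma}\label{lemPinhole}
There is an absolute constant $C'$ such that, for all sufficiently small $\delta$, every $\delta$-placement has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Two of its points that are not joined by a critical segment do not see each other in $P_0$.
\item If the two fences of a chamber are weakly respected, and none of its critical segments lies in the interior of $P_0$, then its link holds weakly.
\item Suppose a link holds, and $\abs{u_i(t)}, \abs{u_j(t)} \le \eta \le \delta/C'$. Then $p'$ and $q'$ can be rechosen within distance $C'\eta$ of their anchors so that both fences are strictly respected and none of the three critical segments lies in $P_0$.
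\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chamber and use its model coordinates. For a point $(x, y)$ with $y \ne 0$, put
\[\sigma := \frac{x}{y}, \qquad h := -\frac{6}{y} - 2.\]
If $g$ is above the floor and $g'$ is below it, the segment $gg'$ meets the line $y = 0$ at
\begin{equation}\label{equCross}
x = \frac{\sigma(g) - \sigma(g')}{1/y_g + 1/\abs{y_{g'}}}.
\end{equation}

Since invisibility is an open condition, it suffices to prove (a) for the anchors themselves. Anchors in different alcoves do not see each other. Neither do anchors in different chambers, since they lie in different components of $P_0 \cap \{y < 0\}$. The anchor $c_l$ has height $1/\rho$ and $\sigma(c_l) = (2l - i - j)/\gamma$. This differs by at least $2/W$ from $\sigma(p) = -1$ if $l \ne i$, and from $\sigma(q) = 1$ if $l \ne j$. The denominator in (\ref{equCross}) is at most $\rho + \frac12 < 1$, so the corresponding segments miss the pinhole. This proves (a).

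Each of $c_ip$ and $c_jq$ meets $\partial P_0$ only at $o$, and both edges at $o$ lie strictly to its left apart from $o$ itself. Similarly, $pq$ meets $\partial P_0$ only at $v$, and both edges at $v$ lie below it. So for small $\delta$, the segments $g_ip'$ and $g_jq'$ lie in the interior of $P_0$ if they pass strictly to the right of $o$, and leave $P_0$ if they pass strictly to the left. Likewise, $p'q'$ lies in the interior if it passes strictly above $v$, and leaves $P_0$ if it passes strictly below.

We now express these conditions algebraically. Let $\xi_0 := u_i(t)/\gamma$ and $\zeta_0 := u_j(t)/\gamma$. By (\ref{equReading}) and (\ref{equAffine}), $\sigma(g_i) = -1 + \xi_0$ and $\sigma(g_j) = 1 + \zeta_0$. Write $\sigma(p') = -1 + \xi$ and $\sigma(q') = 1 + \zeta$, and let
\[D := (1 + \zeta)h(p') + (1 - \xi)h(q') = \frac{2\big(x_{p'}(y_{q'} + 3) - x_{q'}(y_{p'} + 3)\big)}{y_{p'}y_{q'}}.\]
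The line $p'q'$ meets $x = 0$ at height
\[-3 + \frac{y_{p'}y_{q'}}{2(x_{p'} - x_{q'})} \, D,\]
and the coefficient of $D$ is positive. Together with (\ref{equCross}), this shows that all three critical segments leave $P_0$ if
\begin{equation}\label{equCritical}
\xi_0 < \xi, \qquad \zeta_0 < \zeta, \qquad D < 0.
\end{equation}
It also shows that if none of them lies in the interior of $P_0$, then (\ref{equCritical}) holds weakly. Dividing the inequalities of the allowed half-planes by $y < 0$, we see that the fences are strictly respected exactly when
\begin{equation}\label{equFences}
h(p') > 1 + \kappa\xi, \qquad h(q') > -1,
\end{equation}
and weakly respected exactly when these hold weakly.

For (b), take $\delta$ small enough that $\xi_0, \zeta_0, \xi, \zeta \in [-\frac14, \frac14]$. In this range $F_\kappa$ is increasing in both arguments. The weak forms of (\ref{equCritical}) and (\ref{equFences}) then give
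\[F_\kappa(\xi_0, \zeta_0) \le F_\kappa(\xi, \zeta) = (1 + \zeta)(1 + \kappa\xi) - (1 - \xi) \le D \le 0.\]

For (c), choose $\xi$ and $\zeta$ slightly larger than $\xi_0$ and $\zeta_0$, keeping $F_\kappa(\xi, \zeta) < 0$. Then choose $h(p')$ and $h(q')$ slightly larger than $1 + \kappa\xi$ and $-1$, keeping $D < 0$. The pair $(\sigma, h)$ is a smooth coordinate system near $p$ and near $q$. So these values determine points within $O(\eta)$ of the anchors, and they satisfy (\ref{equCritical}) and (\ref{equFences}).
\end{proof}

\subsection{Confinement gadgets}\label{subConfine}

So far, nothing obliges a hidden set to stay near the anchors or to respect the fences. We enforce both by attaching many tiny triangles, called \emph{spikes}, to the outside of $P_0$. Each spike can hold one hidden point, and a point in the wrong place makes some spikes unusable. The points in the spikes play the role of the ``spectators'' of Meijer et al.\ \cite{Birds}. The difficulty here is to arrange, without holes, that they cover everything except the intended regions and yet do not see one another.

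By a \emph{trapezoid} we mean a convex quadrilateral with rational vertices and two horizontal sides. Its other two sides are its \emph{legs}.

\begin{lemma}\label{lemConfine}
Let $P_0$ be a simple polygon, given as a union of trapezoids with disjoint interiors whose legs lie on $\partial P_0$. Suppose we are given a nonempty set $A$ of anchors, a set of fences with no common endpoints, one of which is called \emph{special}, and rationals $\delta, \lambda > 0$. In polynomial time we can compute a simple polygon $P \supseteq P_0$, an integer $k$, and a rational $\delta' \in (0, \delta]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Suppose some $\delta'$-placement is hidden in $P_0$ and strictly respects all fences, and its point at the special fence has distance at least $\lambda\delta'$ from the line of that fence. Then $P$ has a hidden set of size $k$.
\item Every weakly hidden set of $P$ with at least $k$ points contains a $\delta$-placement that respects all fences weakly and the special fence strictly.
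\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Sources.} We choose three rational points, called \emph{sources}, in the relative interior of every leg. Let $S$ be the set of sources. An \emph{edge line} is a line containing an edge of $P_0$. Let $\mathcal L$ be the set of lines, other than edge lines, that pass through a source and a second point of $S \cup A$. We require the following:
\begin{enumerate}[label=(\roman*)]
\item each source $s$ lies on only one edge line $\ell_s$ and is not an endpoint of a fence;
\item each line of $\mathcal L$ contains exactly two points of $S \cup A$;
\item no point outside $S \cup A$ lies on three lines of $\mathcal L$.
\end{enumerate}
To achieve this, add the sources one at a time. Suppose the next one is to lie on the edge line $\ell$. Let $X$ consist of the current set $S \cup A$ and all crossing points of the current lines in $\mathcal L$. The three conditions are preserved if the new source avoids $X$, the fence endpoints, the other edge lines, and all lines other than $\ell$ through two points of $X$. This rules out polynomially many positions. We can therefore choose the source from polynomially many equally spaced points on its leg.

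Arrange the six sources of each trapezoid in a cycle that alternates between the two legs. A source $s$ \emph{excludes} every point of $S \cup A$ other than itself and its successor in this cycle. Of any two distinct sources, at least one excludes the other. We claim:
\begin{quote}
$(*)$ For every trapezoid $K$ and every $z \in K \setminus A$, there is a source $s$ of $K$ such that $z \notin \ell_s$ and the line $sz$ contains no point excluded by $s$.
\end{quote}
If $z$ is a source, it is one of the six sources of $K$, since a point in the relative interior of a leg belongs to only one trapezoid. Its predecessor then works by (i) and (ii). Otherwise, choose a leg of $K$ that does not contain $z$. The lines from $z$ to the three sources on that leg are distinct, and by (i) they are not edge lines. By (iii), one of them is not in $\mathcal L$, so it contains no second point of $S \cup A$. This proves $(*)$.

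\medskip
\emph{Step 2: Triangles and discs.} For each fence $f$ with endpoints $a_f$ and $b_f$, choose a point $b'_f$ on the same edge as $b_f$, on the forbidden side. Let $\Delta_f$ be the triangle $a_fb_fb'_f$. If $b'_f$ is close enough to $b_f$, then $\Delta_f$ lies in $P_0$ and meets $\partial P_0$ only in $a_f$ and in the side $b_fb'_f$, which is interior to an edge. Moreover, $\Delta_f$ then contains no source, no endpoint of another fence, and no anchor except the one on $f$.

For $c \in A$, let $B_c$ be the closed disc of radius $\delta$ about $c$. Decrease $\delta$ so that these discs are disjoint and lie in the interior of $P_0$. Decrease it further so that $\Delta_f$ contains the closed forbidden half $D_f$ of the disc about the anchor on $f$, with $D_f$ disjoint from $a_fb'_f$, and meets no other disc.

\medskip
\emph{Step 3: Wedges.} At each source $s$, fix rational affine coordinates in which $s$ is the origin, $\ell_s$ is the line $y = 0$, and $P_0$ locally lies below it. Record the value $x/y$ of every point with $y < 0$ that $s$ excludes. For small $\tau > 0$, remove the open $\tau$-neighborhoods of these values from $[-1/\tau, 1/\tau]$. What remains is a union of at most $\abs{S} + \abs{A}$ intervals $[r, l]$ with $r < l$. Each of them defines a \emph{wedge}
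\[\{(x, y) : ly \le x \le ry\},\]
a closed cone with apex $s$ that opens downward and contains no point excluded by $s$.

The union of the interiors of the wedges grows as $\tau$ decreases. By $(*)$ and compactness, we can fix $\tau$ so that, for every trapezoid $K$, the interiors of the wedges at its sources cover
\[K^- := K \setminus \bigcup_{c \in A} \operatorname{int} B_c.\]
No wedge contains an anchor. Choose $\delta' \le \delta$ so that the closed discs of radius $\delta'$ about the anchors meet no wedge.

\medskip
\emph{Step 4: Spikes.} Let $M$ be the number of vertices of $P_0$, plus twice the number of sources, plus twice the number of fences. Let $\varepsilon > 0$ be small. At a source $s$, list each of its intervals $M$ times, as $[r_1, l_1], [r_2, l_2], \dots$ with $r_1 \le r_2 \le \cdots$. The $j$th \emph{cone} at $s$ is
\[\{(x, y) : (j - 1)\varepsilon + l_j y \le x \le j\varepsilon + r_j y\}.\]
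It is a translate of the corresponding wedge by a vector that tends to zero with $\varepsilon$. Its part in $y \ge 0$ is a closed triangle with base on $\ell_s$, and this is the $j$th spike. For $j < j'$ we have $r_j \le r_{j'} < l_{j'}$, so these two spikes have no common point with $y > 0$. We call the spikes at $s$ a \emph{comb}. Their bases fill one segment, the \emph{base} of the comb.

Each fence $f$ receives one spike. Its cone is spanned by the vectors $b_f - a_f$ and $b'_f - a_f$ from the apex
\[a_f - \varepsilon(b_f - a_f), \qquad \text{or} \qquad a_f - \varepsilon(b_f - a_f) - \varepsilon(b'_f - a_f) \ \text{ if $f$ is special}.\]
The spike is the triangle cut off from this cone by the edge line through $a_f$. If $f$ is not special, the cone lies in the closed forbidden half-plane, and its interior contains $D_f \setminus f$. If $f$ is special, its interior contains all of $D_f$. For small $\varepsilon$, it then extends less than $\lambda\delta'$ into the allowed side.

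Let $P$ be the union of $P_0$ and all spikes, let $m$ be the number of spikes, and set $k := m + \abs{A}$. As $\varepsilon \to 0$, each spike shrinks to a source or to a point $a_f$. These are distinct non-vertex points of $\partial P_0$, so $P$ is a simple polygon for small $\varepsilon$. The remaining two steps hold for all sufficiently small $\varepsilon$.

\medskip
\emph{Step 5: Proof of (a).} We show that the given placement and the $m$ apexes of the spikes together form a hidden set. A segment in $P$ with both ends in $P_0$ stays in $P_0$, since it cannot both enter and leave a spike across the line of its base. So the placement is still hidden in $P$.

An apex sees only points of its cone. Two apexes of one comb do not see each other, since the segment between them lies in $y > 0$ near the source, where $P$ consists of disjoint spikes. For apexes at different sources $s$ and $s'$, we may assume that $s$ excludes $s'$. Then $s'$ has positive distance from the wedges at $s$, so no cone at $s$ contains an apex at $s'$. In the same way, the cones of the combs avoid the discs of radius $\delta'$.

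Now consider the apex of a fence $f$. Its cone meets the line $b_fb'_f$ in a segment that tends to $b_fb'_f$ as $\varepsilon \to 0$. No spike is attached to this segment, so it lies inside an edge of $P$ and ends every line of sight from the apex. The apex therefore sees only points of a triangle that tends to $\Delta_f$. By Step 2, this triangle contains no other apex and meets only the disc about the anchor on $f$. The point placed in that disc is outside the cone by the hypotheses of (a).

\medskip
\emph{Step 6: Proof of (b).} Say that a point $z \in P_0$ \emph{exposes} a spike $T$ if $z \notin T$ and the open segment from $z$ to any point of $T$ lies in the interior of $P$. By convexity of the cone of $T$, it suffices that $z$ lies in the interior of this cone and that the open segments from $z$ to the base of $T$ lie in the interior of $P_0$. We use this criterion twice.

First, every $z \in K^-$ exposes at least $M$ spikes. Indeed, a finite open cover of a compact set has a positive Lebesgue number. Hence $z$ lies in the interior of a wedge at a source $s$ of $K$, and also in the interiors of all $M$ cones obtained from that wedge. The bases of these spikes lie in the relative interior of a leg of $K$, and $z \notin \ell_s$. So the open segments from $z$ to these bases lie in the interior of $K$.

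Second, every point of $D_f \setminus f$ exposes the spike of $f$, and if $f$ is special, every point of $D_f$ does. Indeed, the convex hull of $D_f$ and $a_f$ meets $\partial P_0$ only in $a_f$. So the convex hull of $D_f$ and the base of the spike meets $\partial P_0$ only in that base.

Let $H$ be a weakly hidden set with $\abs{H} \ge k$. Let $H_0$ consist of its points that lie in no spike, and let $m'$ be the number of spikes exposed by points of $H_0$. A spike contains no vertices of $P$ other than its corners, so it holds at most one point of $H$. An exposed spike holds none. Therefore
\begin{equation}\label{equCount}
\abs{H_0} \ge k - (m - m') = \abs{A} + m'.
\end{equation}

On the other hand, $\abs{H_0} < M$. To see this, triangulate $P_0$, treating as extra vertices the two endpoints of the base of each comb and of each fence spike. There are $M - 2$ triangles. Suppose one of them contains two points of $H_0$. Then some vertex of $P$ lies strictly between these points. It cannot be a corner of the triangle, so it is interior to a side that is the base of a comb. But then both points lie on that base, contrary to the definition of $H_0$.

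It follows that $m' < M$. So no point of $H_0$ lies in any $K^-$, and $H_0$ is contained in the discs $B_c$. Each disc holds at most one point. By (\ref{equCount}), each holds exactly one, and $m' = 0$. Thus $H_0$ is a $\delta$-placement. Since it exposes no fence spike, it respects all fences weakly and the special fence strictly.
\end{proof}

\subsection{Constructing the polygon}\label{subAssemble}

It remains to put the pieces together. The special fence will rule out the weak solution in which every variable is zero.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Membership in $\ER$ is routine (see also \cite{Birds}). Each triangle of a triangulation of $P$ holds at most one point of a weakly hidden set, so we may assume that $k$ is less than the number of vertices. We existentially quantify over $k$ distinct points of $P$ and, for each pair, over a point strictly between them that is outside $P$. For open visibility, that point may also be a vertex of $P$.

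For hardness, take an ETR-INV instance. Apply Lemmas \ref{lemMonotone} and \ref{lemLinks}, and build $P_0$ with its anchors and fences as in Sections \ref{subVariable} and \ref{subPinhole}. Add the special fence from $(0, 0)$ to $(0, 2)$, which passes through $c_0$, and allow the side $x > 0$. No two fences share an endpoint. The room and the alcoves are trapezoids, and the model lines $y = -1$ and $y = -3$ cut each chamber into four trapezoids. All of their legs lie on $\partial P_0$.

Choose $\delta \le 1$ small enough for Lemma \ref{lemPinhole}, and small enough that every $\delta$-placement has $\abs{u_i(t)} \le \frac14$ for all $i$ and all $\abs{t} \le W$. Let $\lambda := 1/(C''W)$, where $C''$ is a sufficiently large absolute constant. Lemma \ref{lemConfine} produces $P$, $k$, and $\delta'$ in polynomial time.

Suppose the instance is satisfiable. Apply Lemma \ref{lemMonotone}(a) with $s := \lambda\delta'$, and then Lemma \ref{lemLinks}(a). This gives points
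\[g_i = \left(\frac{2i + \alpha_i}{1 - \beta_i}, \frac{1}{1 - \beta_i}\right)\]
that lie within $O(Ws)$ of their anchors, strictly respect the horizontal fences of the alcoves, and satisfy all links with readings $O(s)$. Lemma \ref{lemPinhole}(c) supplies the points in the chambers, within $O(s)$ of their anchors. All implied constants are absolute, so for large $C''$ we obtain a $\delta'$-placement. It is hidden in $P_0$ by Lemma \ref{lemPinhole}(a) and (c). Since $\alpha_0 = s$ and $0 < \beta_0 < 1$, the $x$-coordinate of $g_0$ exceeds $s = \lambda\delta'$. By Lemma \ref{lemConfine}(a), $P$ has a hidden set of size $k$.

Conversely, suppose $P$ has a weakly hidden set with at least $k$ points. By Lemma \ref{lemConfine}(b), it contains a $\delta$-placement that weakly respects all fences and has $\alpha_0 > 0$. The interior of $P_0$ contains no vertex of $P$, so no critical segment lies in the interior of $P_0$. By Lemma \ref{lemPinhole}(b), all links hold weakly. By Lemma \ref{lemLinks}(b), $z_i := \alpha_i$ is a weak solution of the monotone system, with $z_0 > 0$ and all $\abs{z_i} \le \frac14$. By Lemma \ref{lemMonotone}(b), the instance is satisfiable.
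\end{proof}

\section{Hidden sets that require high precision}\label{secPrecision}

Every simple polygon has a maximum hidden set with rational coordinates, because invisibility is an open condition and rational points are dense in the polygon. Such a set is the natural candidate for an NP certificate. We now show, with no complexity assumption, that it can be far too long. Goodman, Pollack, and Sturmfels \cite{GPS} found the same phenomenon for realizations of order types.

\begin{theorem}\label{thmPrecision}
For every $L \ge 2$ there is a simple polygon, described by $L^{O(1)}$ bits, in which every maximum hidden set of rational points has a coordinate whose numerator or denominator has at least $2^{L-1}$ bits.
\end{theorem}

\begin{proof}
Run the reduction on the instance $x_1 = 1$, $x_2 = 1$, using the given $L$ in (\ref{equGap}). The size of $L$ was used only to deduce satisfiability from (\ref{equTiny}), so the rest of Section \ref{secConstruction} is unaffected. In particular, the resulting polygon has a hidden set of size $k$.

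Every maximum hidden set therefore has at least $k$ points. By the last paragraph of the proof of Theorem \ref{thmMain}, it contains points $g_i$ whose coordinates $\alpha_i$ form a weak solution with $0 < \alpha_0 < 1$. Let $z_j$ be the variable that represents $y_0e_L$. By the proof of Lemma \ref{lemMonotone}(b), the ratio $\alpha_j/\alpha_0$ satisfies (\ref{equTiny}), so
\[0 < \alpha_j < 2^{-2^L}.\]
Suppose $g_j = (x, y)$ is rational, with numerators and denominators at most $B$ in absolute value. Then $\alpha_j = x/y - 2j$ is a positive fraction with denominator at most $B^2$. Hence $B > 2^{2^{L-1}}$.
\end{proof}

\section{Conclusion}\label{secConclusion}

We have shown that the hidden set problem is $\ER$-complete for simple polygons, which answers the question raised in \cite{Browne} and proves the conjecture of \cite{Birds}. Together with \cite{AAM, Abrahamsen}, this shows that independent set, dominating set, and clique cover all have the same complexity on the visibility graph of all points of a simple polygon.

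Our spikes use many different edge directions, so the reduction leaves the case of orthogonal polygons open. It also does not address the art gallery problem under open visibility, whose complexity is asked about in \cite{Birds}. The usual guard segments are unavailable there as well, and one-sided fences may again be able to replace them.

\end{document}
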